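\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ddb}{\partial\bar\partial}

\title[Hodge gradings and domination]{Hodge gradings and formal manifolds that are not dominated by K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

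\begin{document}

\begin{abstract}
Compact K\"ahler manifolds are formal, and so is every closed manifold that they dominate. We prove that the converse fails in every connectivity. For each $c$ we construct a $c$-connected formal closed manifold whose cohomology ring is not a subalgebra of the cohomology of any compact K\"ahler manifold, any smooth complex variety, or any $\alpha$-pure complex variety with $\alpha\neq0$. The obstruction is an integrality property of Hodge types, which forces certain classes to have holomorphic components. We also prove that the grading by Hodge type descends to retracts, and deduce that many simply connected formal $8$-manifolds are not retracts of any of these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Hodge theory puts strong restrictions on homotopy types. The best known is the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} that a compact K\"ahler manifold is formal, so that its rational homotopy type is determined by its cohomology ring. Morgan \cite{Mo} then showed that the rational homotopy type of a smooth complex variety carries a mixed Hodge structure. Cirici and Horel \cite{CH} gave the principle that purity implies formality a very general form. They call a complex variety \emph{$\alpha$-pure} if its $k$-th cohomology group is pure of weight $\alpha k$ for every $k$, and they prove that for $\alpha\neq0$ such varieties are formal, functorially and compatibly with products.

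One may ask whether formality is all that these theorems leave behind. A formal manifold need not be K\"ahler, because of the parity of Betti numbers, the hard Lefschetz theorem and the finer conditions found by Voisin \cite{Vo}. But those are conditions on the whole cohomology ring, and they are lost on passing to a retract or to a subalgebra. The natural setting for a converse is therefore domination. We say that a space $X$ \emph{dominates} a closed oriented connected manifold $M$ if the fundamental class of $M$ is in the image of $H_*(X,\Q)$ under some continuous map $X\to M$. The dimensions need not agree.

Carlson and Toledo \cite{CT} found closed manifolds that no compact K\"ahler manifold dominates. Their obstructions come from the fundamental group, as do those given by the Castelnuovo--de Franchis theorem and its extension by Catanese \cite{Ca}. In contrast, every closed oriented manifold of even dimension is dominated by a symplectic manifold \cite{FP}. Milivojevi\'c, Stelzig and Zoller \cite{MSZ} proved that a manifold dominated by a formal space is formal. For simply connected manifolds, this is the only obstruction to K\"ahler domination that we have found in the literature.

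This paper shows that there are other obstructions, and that they persist in arbitrarily high connectivity. Our main result is Theorem \ref{theo:main}. For every $c\geq1$, and in every sufficiently large dimension, we construct a $c$-connected formal closed manifold $M$ such that $H^*(M,\C)$ is not a subalgebra of $H^*(X,\C)$ when $X$ is any of the following:
\begin{itemize}
\item a compact K\"ahler manifold, or more generally a compact complex manifold satisfying the $\ddb$-lemma;
\item a smooth complex variety, compact or not;
\item an $\alpha$-pure complex variety with $\alpha\neq0$, possibly singular.
\end{itemize}
No such $X$ dominates $M$ or has $M$ as a rational retract. So the formality theorems of \cite{DGMS} and \cite{CH} have no converse, even in this weak sense, and the conditions of \cite{Mo} do not characterize the homotopy types of smooth varieties or of their retracts.

The proof plays two facts against each other. The first is that a class of Hodge type $(k,0)$ is a differential form and can be evaluated at a point. Such classes obey the laws of an exterior algebra, and a suitable relation in cohomology forces the $(k,0)$-component of a class to vanish. The second is that Hodge types are integers. Suppose that $V\subset H^d$ and $Y\subset H^e$ are subspaces, with $d$ and $e$ coprime, and that the products of $e$ elements of $V$ span the same space as the products of $d$ elements of $Y$. Then the Hodge types in long products grow at a rate that must be an integer multiple of both $1/d$ and $1/e$. Theorem \ref{theo:slopes} makes this precise: if $V$ has long non-zero products, it must have components of type $(d,\ast)$ or $(0,\ast)$. In this sense $V$ behaves as if it were made of products of $1$-forms, although there may be no cohomology in low degrees.

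The same argument gives some very simple examples. Let $T^n_d$ be the $n$-torus with its $(d-1)$-skeleton collapsed to a point. For $n$ large compared with $d$, the cohomology of $T^n_d\vee T^n_d$ does not embed in that of a connected compact K\"ahler manifold (Theorem \ref{theo:wedge}). For $d=1$ this is a familiar consequence of the Castelnuovo--de Franchis theorem. We also give an explicit simply connected example of dimension $45$ (Proposition \ref{prop:45}).

For retracts there is a structure theorem. The cohomology of the spaces above has a grading by Hodge type whose two extreme parts consist of differential forms. In Theorem \ref{theo:retract} we prove that every retract of the cohomology algebra has a grading of the same kind, although the retraction need not respect the Hodge structure. As a consequence, a closed $8$-manifold with $b_2>28$ whose cup product satisfies two open conditions is not a retract of any such space (Theorem \ref{theo:eight}). There is also a simply connected formal example with $b_2=b_3=3$.

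Two ingredients have clear precedents. Berdnikov and Manin \cite{BM} study embeddings of cohomology rings in exterior algebras for metric reasons. They observe that the cohomology of $\mathbb{CP}^n\#\mathbb{CP}^n$ has no such embedding for $n\geq3$, and we use a version of this ring as a building block. Producing gradings from one-parameter groups of automorphisms goes back to \cite{Su} (see also \cite{BMSS} and \cite[Section 4]{CH}).

The paper is organized as follows. Sections \ref{sec:gradings} to \ref{sec:retracts} are algebraic. Section \ref{sec:gradings} defines Hodge gradings, Section \ref{sec:slopes} proves the integrality theorem, and Section \ref{sec:retracts} proves descent to retracts. All the Hodge theory that we need is in Section \ref{sec:forms}. The main theorem and the examples built from tori are in Section \ref{sec:main}. Section \ref{sec:applications} treats retracts and says what remains open.

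\subsection*{Notations}
Algebras are unital, non-negatively graded and graded-commutative, and morphisms preserve degrees. The degree $k$ part of $A$ is $A^k$. For a subspace $V$ of an algebra, $V^{(m)}$ is the span of all products of $m$ elements of $V$. An algebra $A$ is a \emph{retract} of $H$ if there are morphisms $i:A\to H$ and $r:H\to A$ with $ri=\mathrm{id}$. Exterior algebras are generated in degree $1$. A variety is a reduced separated scheme of finite type over $\C$. Formality means formality over $\Q$, which is equivalent to formality over $\R$ \cite[Theorem 12.1]{Su}.

\section{Exterior algebras and Hodge gradings}\label{sec:gradings}

In this section we isolate the algebraic structure that Hodge theory will provide.

\begin{defi}
A $\C$-algebra $E$ is \emph{locally exterior} if every non-zero element of $E$ has non-zero image under some morphism $E\to\Lambda\C^n$.
\end{defi}

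The model is the algebra of complex differential forms on a manifold, where the morphisms are evaluations at points. A subalgebra of a locally exterior algebra is locally exterior. So is the complex conjugate algebra, because $\Lambda\C^n$ is isomorphic to its conjugate. We need one elementary property of exterior algebras.

\begin{lemm}\label{lemm:ann}
Let $y\in\Lambda^q\C^n$ be non-zero, and let $J$ be the ideal of all $x$ with $xy=0$. Then $J^{(q+1)}=0$.
\end{lemm}

\begin{proof}
Choose contractions $\iota_1,\dots,\iota_q$ by linear forms such that $\iota_q\cdots\iota_1y$ is a non-zero scalar. Put $y_0=y$ and $y_j=\iota_jy_{j-1}$. It suffices to prove that $J^{(j+1)}y_j=0$ for $0\leq j\leq q$. This holds for $j=0$.

Assume that $J^{(j)}y_{j-1}=0$, and let $x_0,\dots,x_j\in J$ be homogeneous. Apply the derivation $\iota_j$ to the equation $x_1\cdots x_jy_{j-1}=0$ and multiply by $x_0$. A term in which $\iota_j$ falls on some $x_i$ still contains $y_{j-1}$ and $j$ factors from $J$, so it vanishes. The remaining term is $\pm x_0\cdots x_jy_j$.
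\end{proof}

\begin{defi}
A \emph{type decomposition} of a $\C$-algebra $H$ is a family of direct sum decompositions
\[H^k=\bigoplus_{p=0}^kH^k_p\qquad\text{with}\qquad H^k_p\cdot H^l_q\subseteq H^{k+l}_{p+q}.\]
Elements of $H^k_p$ have \emph{type} $p$. The \emph{edges} of $H$ are the subalgebras
\[E_0(H)=\bigoplus_kH^k_0\qquad\text{and}\qquad E_1(H)=\bigoplus_kH^k_k.\]
A \emph{Hodge grading} is a type decomposition whose two edges are locally exterior.
\end{defi}

The projections $\eps_0:H\to E_0(H)$ and $\eps_1:H\to E_1(H)$ are morphisms of algebras. Replacing $p$ by $k-p$ on $H^k$ gives the \emph{opposite} type decomposition, in which the two edges are exchanged.

\section{Integrality of slopes}\label{sec:slopes}

The goal of this section is to show that certain multiplicative relations force classes to have components on the edges. The constants must depend only on the degrees, and not on the algebra or on the dimensions of the subspaces involved.

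Let $H$ be an algebra with a type decomposition. For a subspace $S\subseteq H^k$, let $\delta(S)$ be the largest $p$ such that some element of $S$ has a non-zero component of type $p$. We put $\delta(0)=-\infty$. The next lemma says that the rate of growth of $\delta(V^{(m)})$ can be rounded down to an integer.

\begin{lemm}\label{lemm:round}
Let $V\subseteq H^k$ be a subspace, and let $n\geq1$ and $j\geq0$ be integers. If $\delta(V^{(n)})<n(j+1)$, then
\[\delta(V^{(m)})\leq jm+kn^k\qquad\text{for all }m\geq1.\]
\end{lemm}

\begin{proof}
We may assume that $j<k$. Let $V_p$ be the projection of $V$ to $H^k_p$. Let $I_p$ be the ideal generated by the $V_{p'}$ with $p'\geq p$. These ideals are homogeneous with respect to type, and $I_{k+1}=0$.

Fix $p$ with $j<p\leq k$, and let $v_1,\dots,v_n\in V$. Modulo $I_{p+1}$, the $v_i$ have no components of type greater than $p$. So the component of type $np$ of $v_1\cdots v_n$ is congruent to the product of the type $p$ components of the $v_i$. This component is zero, since $np\geq n(j+1)$. Hence $V_p^{(n)}\subseteq I_{p+1}$, and therefore $I_p^{(n)}\subseteq I_{p+1}$. By descending induction on $p$, any product of $n^{k-j}$ elements of $I_{j+1}$ vanishes.

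Now expand a product of $m$ elements of $V$ into products of components. A non-zero term has fewer than $n^k$ factors of type greater than $j$, and each of these has type at most $k$. So its type is at most $jm+kn^k$.
\end{proof}

\begin{theo}\label{theo:slopes}
Let $d$ and $e$ be coprime positive integers and let $n\geq1$. There is an integer $N=N(d,e,n)\geq1$ with the following property. Let $H$ be any algebra with a type decomposition, and let $V\subseteq H^d$ and $Y\subseteq H^e$ be subspaces such that
\[V^{(e)}=Y^{(d)}\qquad\text{and}\qquad\eps_0(V)^{(n)}=\eps_1(V)^{(n)}=0.\]
Then $V^{(N)}=0$.
\end{theo}

\begin{proof}
Put $S_m=V^{(em)}=Y^{(dm)}\subseteq H^{dem}$. For real numbers $\sigma,C\geq0$, consider the statement
\[P(\sigma,C):\qquad\delta(S_m)\leq\sigma\,dem+C\quad\text{for all }m\geq1.\]
The condition $\eps_1(V)^{(n)}=0$ says that $\delta(V^{(n)})<nd$. So Lemma \ref{lemm:round}, with $j=d-1$, gives $P\bigl((d-1)/d,\,dn^d\bigr)$.

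We claim that, for $k=d$ and for $k=e$, the statement $P(\sigma,C)$ implies $P(\lfloor\sigma k\rfloor/k,\,C')$ with $C'$ depending only on $d$, $e$, $\sigma$ and $C$. Let $(Z,l)$ be $(V,e)$ if $k=d$, and $(Y,d)$ if $k=e$. Then $Z\subseteq H^k$ and $S_m=Z^{(lm)}$. Put $j=\lfloor\sigma k\rfloor$. Since $\sigma k<j+1$, there is an $m_0\geq1$, depending only on $d$, $e$, $\sigma$ and $C$, such that
\[\delta(Z^{(lm_0)})\leq\sigma k\cdot lm_0+C<(j+1)\,lm_0.\]
Lemma \ref{lemm:round} then gives $\delta(S_m)\leq j\,lm+k(lm_0)^k$ for all $m$. As $j\,lm=(j/k)\,dem$, this proves the claim.

If $0<\sigma<1$, then $\sigma d$ and $\sigma e$ are not both integers, because $d$ and $e$ are coprime. So one of the two roundings strictly decreases $\sigma$. All the values of $\sigma$ that occur lie in the finite set $\frac1{de}\Z\cap[0,1)$. After finitely many steps we reach $P(0,C)$, for a constant $C$ depending only on $d$, $e$ and $n$.

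Thus every non-zero component of an element of $S_m$ has type at most $C$. The same argument applied to the opposite decomposition, using $\eps_0(V)^{(n)}=0$, shows that it has type at least $dem-C$. So $S_m=0$ as soon as $dem>2C$. We take $N=em$ for such an $m$.
\end{proof}

\begin{rem}
The theorem is false when $d$ and $e$ are both even, as one sees by taking powers of the hyperplane class of a large projective space. So our applications will need classes of odd degree.
\end{rem}

\section{Descent of Hodge gradings to retracts}\label{sec:retracts}

A subalgebra of an algebra with a Hodge grading need not have a Hodge grading. In this section we prove that a retract does.

We use Grothendieck's classification of principal bundles on the projective line \cite{Gr}, in its equivalent form as the Birkhoff decomposition. If $L$ is a connected reductive group over $\C$, then every element of $L(\C((t^{-1})))$ is a product
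\begin{equation}\label{eq:birkhoff}
a\cdot\mu(t)\cdot b,\qquad a\in L(\C[t]),\quad b\in L(\C[[t^{-1}]]),
\end{equation}
for some cocharacter $\mu:\mathbb{G}_m\to L$.

\begin{theo}\label{theo:retract}
Let $A$ be a finite-dimensional $\C$-algebra. If $A$ is a retract of an algebra with a Hodge grading, then $A$ has a Hodge grading.
\end{theo}

\begin{proof}
Let $i:A\to H$ and $r:H\to A$ be morphisms with $ri=\mathrm{id}$, where $H$ has a Hodge grading. For $t\in\C$, let $h_t$ be the endomorphism of $H$ that multiplies elements of type $p$ by $t^p$. Then
\[\varphi(t)=r\,h_t\,i\]
is an endomorphism of $A$, and $\varphi(1)=\mathrm{id}$. On $A^k$ it is a polynomial in $t$ of degree at most $k$. Its constant coefficient is $\varphi_0=r\eps_0i$, and its coefficient of $t^k$ is $\varphi_1=r\eps_1i$.

Let $G$ be the identity component of the linear algebraic group of automorphisms of $A$. The set of $t$ for which $\varphi(t)$ is invertible is connected and contains $1$, so $\varphi\in G(\C(t))$. Choose a Levi decomposition $G=U\rtimes L$. Filter each $A^k$ by a composition series for $G$, and choose an $L$-equivariant splitting of this filtration. The splitting identifies $\gr A$ with $A$. Since $U$ acts trivially on $\gr A$, passing to the associated graded is the projection $G\to L$.

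All the coefficients of $\varphi$ preserve the filtration. So $\psi=\gr\varphi$ lies in $L(\C(t))$ and is a polynomial of degree at most $k$ on $A^k$. Its constant coefficient is $\psi_0=\gr\varphi_0$, and its coefficient of $t^k$ is $\psi_1=\gr\varphi_1$. Write $\psi=a\,\mu(t)\,b$ as in \eqref{eq:birkhoff}, and let $a_0,b_0\in L$ be the constant terms of $a$ and $b$.

Let $A^k_p$ be the subspace of $A^k$ on which $\mu(t)$ acts by $t^p$, and let $\pi_p$ be the projection onto it. This decomposition is multiplicative, since $\mu$ acts by automorphisms. We show that it is a Hodge grading.

Let $x\in A^k_p$ be non-zero. Then
\[\psi\,b^{-1}x=t^p\,a\,x.\]
The left side involves no power of $t$ above $t^k$. On the right side, the coefficient of $t^p$ is $a_0x\neq0$. Hence $p\leq k$. If $p=k$, comparing coefficients of $t^k$ gives $\psi_1b_0^{-1}x=a_0x$.

Next, on $A^k$ we have
\[\pi_p\,a^{-1}\psi=t^p\,\pi_p\,b.\]
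The left side is a polynomial in $t$. On the right side, the coefficient of $t^p$ is $\pi_pb_0$, which is non-zero if $A^k_p\neq0$. Hence $p\geq0$. If $p=0$, comparing constant terms gives $\pi_0a_0^{-1}\psi_0b_0^{-1}=\pi_0$.

We have therefore defined a type decomposition of $A$, and $\psi_\nu b_0^{-1}$ is injective on $E_\nu(A)$ for $\nu=0,1$. The summands of the chosen splitting are stable under $\mu$, so the identification $\gr A=A$ takes $\gr E_\nu(A)$ to $E_\nu(A)$. A filtered map is injective if its associated graded is injective. Hence $\varphi_\nu b_0^{-1}=r\eps_\nu i\,b_0^{-1}$ is injective on $E_\nu(A)$. In particular,
\[\eps_\nu\,i\,b_0^{-1}:E_\nu(A)\lra E_\nu(H)\]
is an injective morphism of algebras, and $E_\nu(A)$ is locally exterior.
\end{proof}

\section{Holomorphic and logarithmic forms}\label{sec:forms}

We now show that the spaces listed in the introduction have Hodge gradings. This section only rearranges classical facts.

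\begin{defi}
We call $X$ \emph{admissible} if it is either a compact complex manifold satisfying the $\ddb$-lemma, or a variety whose weight filtration satisfies $W_{k-1}H^k(X,\Q)=0$ for all $k$.
\end{defi}

Compact K\"ahler manifolds are admissible \cite[Section 5]{DGMS}, and so are smooth varieties \cite[Th\'eor\`eme 8.2.4]{DeIII}.

\begin{rem}\label{rem:pure}
Let $X$ be an $\alpha$-pure variety with $\alpha\neq0$, and suppose that $H^k(X,\Q)$ and $H^{k+1}(X,\Q)$ are both non-zero for some $k$. Then $\alpha k$ and $\alpha(k+1)$ are non-negative integers. So $\alpha$ is a positive integer and $X$ is admissible.
\end{rem}

\begin{prop}\label{prop:hodge}
If $X$ is admissible, then $H=H^*(X,\C)$ has a Hodge grading.
\end{prop}

\begin{proof}
Suppose first that $X$ satisfies the $\ddb$-lemma. Let $H^k_p$ consist of the classes represented by closed forms of type $(p,k-p)$. This is a type decomposition \cite[Section 5]{DGMS}. An exact form of type $(k,0)$ is $\ddb$-exact, hence zero. So $E_1(H)$ is the algebra of closed holomorphic forms, which is locally exterior, and $E_0(H)$ is its conjugate.

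Now let $X$ be an admissible variety. Deligne's splitting $H^k=\bigoplus I^{p,q}(H^k)$ of the mixed Hodge structure is functorial and compatible with tensor products (see \cite[Proposition 1.9]{Mo} or the proof of \cite[Lemma 3.3]{CH}). The cup product is a morphism of mixed Hodge structures, and $I^{p,q}(H^k)=0$ unless $0\leq p,q\leq k$ \cite[Section 8.2]{DeIII}. So
\[H^k_p=\bigoplus_qI^{p,q}(H^k)\]
is a type decomposition, with $H^k_k=F^kH^k$.

If $X$ is smooth, choose a smooth compactification $\overline X$ with normal crossing boundary $D$. Then $F^kH^k=H^0(\overline X,\Omega^k(\log D))$, and the product is the wedge product \cite[Section 3.2]{DeII}. Evaluating at points of $X$ shows that $E_1(H)$ is locally exterior.

In general, choose a proper hypercover $X_\bullet\to X$ by smooth varieties. The descent spectral sequence $H^b(X_a)\Rightarrow H^{a+b}(X)$ is one of mixed Hodge structures \cite[Section 8]{DeIII}. So the kernel of $H^k(X)\to H^k(X_0)$ is an iterated extension of subquotients of the groups $H^{k-a}(X_a)$ with $a\geq1$. On these groups $F^k$ vanishes, so it vanishes on the kernel. Hence $E_1(H)$ embeds in $E_1(H^*(X_0,\C))$ and is locally exterior.

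Finally, the assumption on weights gives $H^k_0=I^{0,k}(H^k)$. This is the $(0,k)$-part of the pure Hodge structure $W_kH^k$, so its conjugate lies in $F^kH^k$. Thus $E_0(H)$ is conjugate to a subalgebra of $E_1(H)$, and is locally exterior.
\end{proof}

\begin{rem}
The condition on the edges is essential, because abstract Hodge structures impose nothing on retracts. Let $A$ be any finite-dimensional $\Q$-algebra, and let $S$ be the first rational cohomology group of an elliptic curve. The algebra $\bigoplus_kA^k\otimes\operatorname{Sym}^kS$ has a multiplicative polarizable Hodge structure of weight $k$ in degree $k$. It retracts onto $A$: choose $s\in S$ and a linear form $\ell$ with $\ell(s)=1$, include $A^k$ by $x\mapsto x\otimes s^k$, and project by $\operatorname{Sym}^k\ell$.
\end{rem}

\section{Domination of formal manifolds}\label{sec:main}

In this section we prove the main theorem, and then give some simpler examples for compact K\"ahler manifolds.

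\begin{theo}\label{theo:main}
Let $c\geq1$. In every sufficiently large dimension there is a closed smooth manifold $M$ that is $c$-connected, stably parallelizable and formal, and has the following property. If $X$ is admissible, or is an $\alpha$-pure variety with $\alpha\neq0$, then there is no injective morphism of algebras
\[H^*(M,\C)\lra H^*(X,\C).\]
In particular, no such $X$ dominates $M$.
\end{theo}

We first construct an algebra with this property, and then embed it in the cohomology of a manifold.

Choose an even integer $q>c$ and put $d=q(q+1)$. Let $N=N(d,d+1,1)$ be given by Theorem \ref{theo:slopes}; we may increase it so that $N\geq2$. Let $W$ be a $\Q$-vector space with basis $w_1,\dots,w_{dN}$, and consider the subalgebra
\[R=\Q\oplus\bigoplus_{k\geq d}\Lambda^kW\ \subset\ \Lambda W.\]
For each subset $I$ of $\{1,\dots,dN\}$ with $d$ elements, let $w_I\in R^d$ be the corresponding monomial. Let $A$ be the algebra obtained from $R$ by adjoining, for each $I$, two generators $x_I$ and $y_I$ of degree $q$ subject to
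\begin{equation}\label{eq:relations}
x_Iy_I=0,\qquad x_I^{q+1}=y_I^{q+1}=w_I.
\end{equation}

\begin{lemm}\label{lemm:inject}
The algebra $A$ is finite-dimensional, with $A^0=\Q$ and $A^k=0$ for $0<k<q$. The morphism $R\to A$ is injective.
\end{lemm}

\begin{proof}
The algebra $B=\Q[x,y]/(xy,\ x^{q+1}-y^{q+1})$ has a basis consisting of $1$, $s=x^{q+1}$, and the $x^i$ and $y^i$ with $1\leq i\leq q$. We have $sx=sy=0$. So $B$ is a module over $D=\Q[s]/(s^2)$, and $B=D\oplus B'$ as a $D$-module, where $B'$ is spanned by the $x^i$ and $y^i$ with $1\leq i\leq q$.

If an algebra $R'$ contains an element $w$ of degree $d$ with $w^2=0$, then $s\mapsto w$ makes it a $D$-algebra, and
\[R'\otimes_DB=R'\oplus(R'\otimes_DB')\]
contains $R'$. Since $w_I^2=0$, the algebra $A$ is obtained from $R$ by performing this operation once for each $I$. All the assertions follow.
\end{proof}

\begin{prop}\label{prop:kill}
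Let $H$ be an algebra with a Hodge grading. Every morphism $f:A\otimes\C\to H$ sends the non-zero element $w_1\cdots w_{dN}$ to zero.
\end{prop}

\begin{proof}
Let $g:A\otimes\C\to\Lambda\C^n$ be any morphism. If $g(y_I)=0$, then $g(w_I)=0$ by \eqref{eq:relations}. If $g(y_I)\neq0$, then $g(x_I)^{q+1}=0$ by Lemma \ref{lemm:ann}, and again $g(w_I)=0$. Since the edges of $H$ are locally exterior, it follows that $\eps_0f(w_I)=\eps_1f(w_I)=0$ for all $I$.

Put $V=f(\Lambda^dW\otimes\C)$ and $Y=f(\Lambda^{d+1}W\otimes\C)$. We have just seen that $\eps_0(V)=\eps_1(V)=0$. Moreover
\[V^{(d+1)}=f(\Lambda^{d(d+1)}W\otimes\C)=Y^{(d)}.\]
By Theorem \ref{theo:slopes}, $f(\Lambda^{dN}W\otimes\C)=V^{(N)}=0$.
\end{proof}

The passage from complexes to manifolds is standard.

\begin{lemm}\label{lemm:thicken}
Let $K$ be a formal $c$-connected finite complex of dimension $k>c\geq1$, and let $n\geq2k$. Then $K$ is a homotopy retract of a closed smooth $n$-manifold that is $c$-connected, stably parallelizable and formal.
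\end{lemm}

\begin{proof}
We may take $K$ to be a simplicial complex embedded in $\R^{n+1}$. Let $M$ be the boundary of a smooth regular neighbourhood $\Omega$ of $K$. It is stably parallelizable. Since $\Omega\setminus K\simeq M$, general position shows that the map $\rho:M\to\Omega\simeq K$ is $(n-k)$-connected. As $c<k\leq n-k$, the manifold $M$ is $c$-connected and $\rho$ has a section up to homotopy.

For formality we use a theorem of Fern\'andez and Mu\~noz \cite[Theorem 3.1]{FM}: a closed oriented connected manifold of dimension $2m$ or $2m-1$ is formal if and only if it is $(m-1)$-formal. The latter condition means that, in the minimal model, one can split the generators of each degree at most $m-1$ as $P\oplus Q$ so that the following holds. The differential is zero on $P$ and injective on $Q$; and in the subalgebra on these generators, every cocycle in the ideal generated by $Q$ is exact in the whole minimal model.

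The minimal model of $K$ has such a splitting because $K$ is formal \cite[Theorem 4.1]{DGMS}. Write $n=2m$ or $n=2m-1$. Then $n-k\geq m$, so $\rho$ induces a morphism of minimal models that is an isomorphism on the subalgebras generated in degrees at most $m-1$. We transport the splitting along this isomorphism. Exact elements map to exact elements, so $M$ is $(m-1)$-formal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The algebra $A$ with zero differential is a model of a simply connected formal rational homotopy type. This type is realized by a finite complex $K$ with $\dim A^k$ cells in each dimension $k$ \cite[Theorem 9.11]{FHT}. By Lemma \ref{lemm:inject}, $K$ is $c$-connected. Let $M$ be given by Lemma \ref{lemm:thicken}, so that $A$ is a subalgebra of $H^*(M,\Q)$.

Suppose that $H^*(M,\C)$ embeds in $H^*(X,\C)$. Then $X$ has non-zero cohomology in degrees $d$ and $d+1$. So $X$ is admissible in all cases, by Remark \ref{rem:pure}. Propositions \ref{prop:hodge} and \ref{prop:kill} now give a contradiction.

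Finally, suppose that $f:X\to M$ has the fundamental class in the image of $f_*$. Then $f^*$ is non-zero on the top cohomology of $M$, hence injective by Poincar\'e duality.
\end{proof}

\begin{rem}
The hypothesis $\alpha\neq0$ cannot be dropped. A subcomplex of a simplex is homotopy equivalent to the union of the complex affine spans of its faces, and this variety is $0$-pure.
\end{rem}

\subsection{Collapsed tori}

Give the torus $T^n=(S^1)^n$ its product cell structure, and let $T^n_d$ be its quotient by the $(d-1)$-skeleton. This space is $(d-1)$-connected, and its cohomology ring is $\Q\oplus\Lambda^{\geq d}\Q^n$. The squaring map of the torus induces multiplication by $2^k$ on $H^k(T^n_d,\Q)$. So for $d\geq2$ the space $T^n_d$ is formal \cite[Theorem 12.7]{Su}. Wedges of formal spaces are formal.

\begin{theo}\label{theo:wedge}
Let $d\geq1$ and $n\geq d\cdot N(d,d+1,d+1)$. Let $X$ be a connected compact complex manifold satisfying the $\ddb$-lemma. Then $H^*(T^n_d\vee T^n_d,\R)$ is not a subalgebra of $H^*(X,\R)$.
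\end{theo}

\begin{proof}
Suppose that it is. Let $V$ and $Y$ be the complexifications of the cohomology of the first summand in degrees $d$ and $d+1$. Then $V^{(d+1)}=Y^{(d)}$, and $V^{(N)}\neq0$ for $N=N(d,d+1,d+1)$. By Theorem \ref{theo:slopes}, one of $\eps_0(V)^{(d+1)}$ and $\eps_1(V)^{(d+1)}$ is non-zero. They are complex conjugate, so both are non-zero.

Thus there are holomorphic $d$-forms $\eta_0,\dots,\eta_d\in\eps_1(V)$ with non-zero product. In the same way, the second summand provides a non-zero holomorphic $d$-form $\eta'$. Products between the two summands vanish, so $\eta_i\wedge\eta'=0$ for all $i$. Since $X$ is connected, there is a point at which both $\eta'$ and $\eta_0\wedge\dots\wedge\eta_d$ are non-zero. This contradicts Lemma \ref{lemm:ann}.
\end{proof}

\subsection{An explicit example}

The constants of Theorem \ref{theo:slopes} are very large. In degrees $2$ and $3$ one can argue directly.

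\begin{prop}\label{prop:45}
The real cohomology of $K=S^2\vee S^2\vee T^{45}_2$ is not a subalgebra of the real cohomology of a connected compact K\"ahler manifold. Hence, in every dimension at least $90$, there is a simply connected formal closed manifold that no compact K\"ahler manifold dominates.
\end{prop}

\begin{proof}
Suppose that $H^*(K,\R)\subseteq H^*(X,\R)$. The two spheres give a plane in $H^2(X,\R)$ on which the cup product vanishes. By the Hodge index theorem, this plane is not contained in $H^{1,1}$. So one of its elements has a non-zero $(2,0)$-component $\eta$.

Let $V$ and $Y$ be the cohomology of $T^{45}_2$ in degrees $2$ and $3$. Let $\mathfrak a\subset H^*(X,\C)$ be the ideal generated by the $(2,0)$-components of $V$ and the $(3,0)$-components of $Y$. These holomorphic forms annihilate $\eta$. Applying Lemma \ref{lemm:ann} on the dense set where $\eta\neq0$, we get $\mathfrak a^{(3)}=0$. So the ideal $\mathfrak b=\mathfrak a+\overline{\mathfrak a}$ satisfies $\mathfrak b^{(5)}=0$.

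Modulo $\mathfrak b$, the space $V$ has type $(1,1)$, and each $y\in Y$ is a sum $y'+y''$ of classes of types $(2,1)$ and $(1,2)$. Since $Y^{(2)}=V^{(3)}$ has type $(3,3)$ modulo $\mathfrak b$, all products $y_1'y_2'$ and $y_1''y_2''$ lie in $\mathfrak b$. Hence $Y^{(3)}\subseteq\mathfrak b$, and $Y^{(15)}=0$. But $Y^{(15)}$ is the non-zero group $H^{45}(K,\R)$. This proves the first assertion, and the second follows from Lemma \ref{lemm:thicken}.
\end{proof}

\section{Retracts of varieties and formality}\label{sec:applications}

Theorem \ref{theo:retract} and Proposition \ref{prop:hodge} together give the following necessary condition.

\begin{coro}\label{coro:retract}
If $H^*(K,\C)$ is a retract of the cohomology of an admissible space, then $H^*(K,\C)$ has a Hodge grading. This applies to every homotopy retract $K$ of a compact K\"ahler manifold or of a smooth variety.
\end{coro}

A type decomposition is in particular a one-parameter group of automorphisms. So the condition is very restrictive when the cohomology ring has few automorphisms.

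\subsection{Manifolds of dimension eight}

\begin{theo}\label{theo:eight}
Let $M$ be a closed oriented connected $8$-manifold such that:
\begin{enumerate}
\item the quartic form $x\mapsto\int_Mx^4$ defines a smooth hypersurface in $\mathbb P(H^2(M,\C))$;
\item $b_3(M)\geq3$, and the cup product $\Lambda^2H^3(M,\C)\to H^6(M,\C)$ is injective.
\end{enumerate}
Suppose that $H^*(M,\C)$ is a retract of $H^*(X,\C)$, where $X$ is admissible or is an $\alpha$-pure variety with $\alpha\neq0$. Then the subalgebra generated by $H^2(M,\C)$ has a morphism to $\Lambda\C^8$ that is injective in degrees $2$ and $8$. In particular, $b_2(M)\leq28$.
\end{theo}

\begin{proof}
Write $A=H^*(M,\C)$. By (2) and Poincar\'e duality, $A^2$ and $A^3$ are non-zero. So $X$ is admissible by Remark \ref{rem:pure}, and $A$ has a Hodge grading by Corollary \ref{coro:retract}.

Choose a basis of $A^2$ consisting of elements of pure types $p_i$, and let $z_i$ be the dual coordinates. Let $p$ be the type of the line $A^8$. The quartic form $F$ is homogeneous of weight $p$ when $z_i$ is given weight $p_i$. With Euler's identity, this gives
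\[\sum_i(4p_i-p)\,z_i\,\frac{\partial F}{\partial z_i}=0.\]
By (1), the partial derivatives of $F$ form a regular sequence of cubics, so they satisfy no non-trivial relation with linear coefficients. Hence all the $p_i$ are equal to $a=p/4$.

By Poincar\'e duality, $A^6$ has type $3a$. Choose a basis of $A^3$ consisting of elements of pure types $q_j$. By (2), $q_j+q_k=3a$ whenever $j\neq k$. There are at least three indices, so $2q_j=3a$ for all $j$. Thus $a$ is even, and so $a=0$ or $a=2$.

The subalgebra $S$ generated by $A^2$ therefore lies in an edge. It contains $A^8$, so there is a morphism $g:S\to\Lambda\C^n$ that is non-zero on $A^8$. After composing with a suitable coordinate projection, we may take $n=8$. The partial derivatives of $F$ are linearly independent. So for each non-zero $x\in A^2$ there is a $y\in S^6$ with $xy\neq0$, and then $g(x)\neq0$. Hence $g$ embeds $A^2$ in $\Lambda^2\C^8$, which has dimension $28$.
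\end{proof}

Conditions (1) and (2) are open conditions on the cup product, and they hold for generic structure constants when $b_3\geq3$ and $b_2\geq\binom{b_3}2$. All such structure constants occur on formal manifolds, as follows.

Let $V$ and $Y$ be $\Q$-vector spaces, placed in degrees $2$ and $3$, with $\dim Y\geq3$. Let $F$ be a smooth quartic form on $V$, and let $\Lambda^2Y\to V^*$ be an injective linear map. These data define a linear form on
\[(\operatorname{Sym}V\otimes\Lambda Y)^8=\operatorname{Sym}^4V\oplus(V\otimes\Lambda^2Y).\]
Dividing $\operatorname{Sym}V\otimes\Lambda Y$ by the radical of the resulting pairing gives a Poincar\'e duality algebra $P$, with $P^2=V$ and $P^3=Y$. Add to $P^4$ a second copy of $P^4$ with the opposite quadratic form, multiplying trivially with the positive degree part of $P$. The middle form is now hyperbolic.

The realization theorem of Sullivan and Barge \cite[Theorem 13.2]{Su}, \cite{Ba} states that a simply connected rational homotopy type with Poincar\'e duality of dimension $4k\geq8$ and hyperbolic middle form is that of a simply connected closed smooth manifold, with zero rational Pontryagin classes. We apply it to the formal homotopy type with the cohomology just described. This gives a simply connected formal $8$-manifold satisfying (1) and (2).

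\begin{coro}\label{coro:eight}
There is a simply connected formal closed $8$-manifold $M$ with $b_2=b_3=3$ such that $H^*(M,\C)$ is not a retract of the cohomology of any compact K\"ahler manifold, smooth variety, or $\alpha$-pure variety with $\alpha\neq0$.
\end{coro}

\begin{proof}
Take $\dim V=\dim Y=3$, the Fermat quartic $F=z_1^4+z_2^4+z_3^4$, and any isomorphism $\Lambda^2Y\cong V^*$. The basis $x_1,x_2,x_3$ of $H^2(M,\C)$ dual to the $z_i$ satisfies $x_1x_2=0$ and $x_1^4\neq0$. A morphism $g$ as in Theorem \ref{theo:eight} would have $g(x_2)\neq0$ and $g(x_1)^3\neq0$, contradicting Lemma \ref{lemm:ann}.
\end{proof}

\subsection{Morgan's conditions}

Let $K$ be a simply connected formal finite complex. The grading of its cohomology lifts to its minimal model, so $K$ has positive weights. Declaring the part of weight $k$ to have Hodge type $(k,k)$ gives a mixed Hodge structure on the minimal model. On $H^k$, its types satisfy the bounds $0\leq p,q\leq k\leq p+q$ that hold for smooth varieties.

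The manifolds of Theorem \ref{theo:main} and Corollary \ref{coro:eight} therefore carry the structure that Morgan's theorem \cite{Mo} requires of a smooth variety. Yet they are not rationally equivalent to smooth varieties, or to retracts of them. In particular, having positive weights does not suffice for a finite complex to be homotopy equivalent to an algebraic manifold; compare the realization problem raised in \cite{GKW}.

\subsection{What remains open}

We do not claim that the condition of Corollary \ref{coro:retract} is sufficient, nor that the dimensions $8$ and $90$ are the smallest possible. Our method also says nothing about algebras concentrated in even degrees. Such an algebra, if it is $\C$ in degree $0$, always has a Hodge grading: give $A^{2k}$ type $k$. Whether every simply connected formal manifold without odd rational cohomology is dominated by a compact K\"ahler manifold is not decided here.

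\end{document}
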